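\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\Wel}{\mathsf{Wel}}
\newcommand{\Rev}{\mathsf{Rev}}
\newcommand{\btheta}{\boldsymbol{\theta}}
\newcommand{\eps}{\varepsilon}

\title{\bf Dimension-Free Surplus Extraction in\\ Multidimensional Mechanism Design with Side Information}
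\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much of the total social surplus a truthful mechanism can collect as revenue when its side information is a prior over types. The allocation space is arbitrary, values may have complements, and types may be correlated within and across agents. We show that the answer is governed by the sale of one item to one buyer. For any family of priors closed under two natural operations, a constant fraction of the surplus can be collected in every environment if and only if this is possible for one item. If a lower bound on demand elasticity guarantees a $1/m$ fraction for one item, then VCG with entry fees guarantees $1/(m+1)$ in every environment, and we find the exact welfare--revenue frontier of such mechanisms. In particular, a deterministic mechanism collects a quarter of the surplus under every log-concave prior, and one sample per agent suffices for a sixth. When the logarithm of each value is predicted up to Gaussian error with standard deviation $\sigma$, the best guarantee of any mechanism is $1-(1+o(1))\sigma\sqrt{2\ln(1/\sigma)}$ as $\sigma\to0$ and $(2+o(1))/\sigma^2$ as $\sigma\to\infty$. The first rate is attained by a randomly weighted affine maximizer, while Groves mechanisms cannot guarantee more than one half. No bound depends on the number of agents or allocations.
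\end{abstract}

\section{Introduction}

The efficient welfare, or \emph{total social surplus}, bounds both the welfare and the revenue of every individually rational mechanism. A mechanism that collects a constant fraction of it is therefore approximately optimal for both objectives at once. In single-parameter environments it is well understood when this can be done. For example, if values are independent with monotone hazard rate (MHR) and agents can be denied service, VCG with reserve prices collects a $1/e$ fraction~\cite{DRY,KY}. Multidimensional environments are much less well understood. With just two correlated items, mechanisms with bounded menus guarantee no fraction of the optimal revenue~\cite{HN}, and the known constant-factor guarantees restrict both correlation and complementarity.

Balcan, Prasad, and Sandholm~\cite{BPS} proposed using \emph{side information} to compete with the total surplus in a completely general multidimensional environment. They raise VCG payments by comparing each agent with a \emph{weakest type}, and they exclude agents who are overcharged. For side information in the form of a prior, they formulate the revenue-optimal Groves mechanism but give a performance guarantee only for a single item. They ask how much revenue can be obtained relative to the expected efficient welfare, what the welfare--revenue frontier looks like, what happens when the prior is inaccurate, and whether affine maximizers admit stronger guarantees. We address these four questions for distributional side information. The following are typical examples.

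\emph{(1) A spectrum auctioneer has linear constraints on all bidders' package values, some of which link different bidders, and regards the consistent profiles as equally likely. (2) A carrier's value for a set of routes is built from independent exponential demands by sums, maxima, and minima. (3) A regression model predicts the logarithm of each of exponentially many values, with jointly Gaussian residuals of standard deviation $0.01$.}

\subsection{Our contributions}

Write $\OPT$ for the expected efficient welfare. All our mechanisms are dominant-strategy incentive compatible and ex-post individually rational.

\paragraph{Measuring the quality of a prior} In Section~\ref{sec:quality} we measure a prior by the \emph{elasticity} of the demand it induces when all prices rise by a common percentage. Log-concave priors have at least the elasticity of a single exponential variable, in any dimension. So do valuations built from independent MHR parameters by sums, maxima, minima, and concave functions.

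\paragraph{Main mechanism and its exact frontier} Suppose an elasticity bound guarantees a $1/m$ fraction of the surplus for one item and one buyer. In Section~\ref{sec:main} we show that entry fees let \emph{any} truthful mechanism collect a $1/(m+1)$ fraction of its original welfare (Theorem~\ref{thm:main}). Hence the revenue-optimal Groves mechanism of~\cite{BPS} earns at least $\OPT/4$ under every log-concave prior. The theorem covers every weighted sum of welfare and revenue, and under a mild condition on the elasticity bound it is tight for Groves mechanisms at every weight (Corollary~\ref{cor:frontier}). Among all mechanisms, the best revenue guarantee lies between $1/(m+1)$ and $1/m$. We do not close this gap.

\paragraph{Samples and arbitrary families of priors} In Section~\ref{sec:other} we use one sample per agent as her weakest type. This earns $\OPT/(6\Lambda)$ when the samples come from a log-concave model that underestimates values by a factor of at most $\Lambda$. We then drop the elasticity assumption. For any family of priors closed under independent combination and changes of valuation function, constant-factor extraction in all environments is \emph{equivalent} to constant-factor extraction for one item (Theorem~\ref{thm:char}).

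\paragraph{Near-full extraction by affine maximizers} Groves mechanisms can lose half the surplus even when predictions are arbitrarily accurate. In Section~\ref{sec:am} we remove this loss by giving agents small random weights. For Gaussian errors in log-values we obtain the asymptotically optimal guarantee among all mechanisms, for both small and large errors (Theorem~\ref{thm:gauss}).

\subsection{Related work}

\paragraph{Revenue versus welfare with one parameter} The $1/e$ bound and the single-sample idea are due to Dhangwatnotai, Roughgarden, and Yan~\cite{DRY}. Li~\cite{Li} treats correlated and interdependent values, using conditional reserves as in Ronen's lookahead auction~\cite{Ronen}. Closest to our question, Kleinberg and Yuan~\cite{KY} transfer one-item guarantees to downward-closed single-parameter environments with independent hyper-regular values. Schweizer and Szech~\cite{SS} give bounds for $\lambda$-regular laws. In one dimension our basic elasticity condition is the quasi-MHR condition of Feng and Jin~\cite{FJ}. We believe the one-item constant $3$ for that class is also theirs, and make no claim to it. Single-parameter arguments use the fact that an agent faces a single threshold. Here she faces a price for every allocation, and types with low utility can have very high value.

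\paragraph{Multidimensional revenue} With independent items, constant approximations to the optimal revenue are known for additive bidders~\cite{BILW,Yao}, for XOS bidders~\cite{CZ}, and in Bayesian equilibrium for subadditive bidders~\cite{CCW}. Extensions to complements~\cite{EFFTW} and dependent items~\cite{CO} lose factors that grow with the degree of complementarity or dependence. Tail conditions on independent item values give sharper results~\cite{CH,BCFLW,Huang}. The works~\cite{BILW,Yao,CZ,CCW} need no tail assumption and use a weaker benchmark, so their results and ours are incomparable. We know of no earlier dimension-free guarantee for log-concave priors in general environments. VCG with entry fees appears in Yao~\cite{Yao}, and fees computed from a sample appear in Goldner and Karlin~\cite{GK}, both for additive bidders. Cr\'emer and McLean~\cite{CM} extract the full surplus from correlated agents, but with only interim individual rationality.

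\paragraph{Side information} Weakest-type VCG originates with Krishna and Perry~\cite{KP}. Revenue guarantees from predictions in single-parameter settings include~\cite{MV,XL,SSPS}. Sandholm and Likhodedov~\cite{SL} tune affine maximizers for revenue.

\paragraph{Dilation inequalities} Our condition for the exponential profile is a form of the multivariate increasing failure rate average property of Block and Savits~\cite{BS}. Its closure properties and its relation to log-concavity are known in reliability theory~\cite{BS,Savits}. We include short proofs of what we use. The passage from sets to functions in Lemma~\ref{lem:coarea} follows the standard co-area method~\cite{BH}.

\section{Problem formulation, example applications, and entry fees}\label{sec:model}

We use the model of~\cite{BPS}. There are $n$ agents with quasilinear utilities and a finite set $\Gamma$ of allocations. Agent $i$ has type $\theta_i\in\R_{\ge0}^\Gamma$ and values allocation $\alpha$ at $\theta_i[\alpha]$. Any agent may be \emph{excluded}, in which case she gets value zero and the others are unaffected. In an auction, an excluded bidder gets no items. Some such power is necessary: without it, a public project with uniform values yields only an $O(n^{-1/2})$ fraction of the surplus~\cite{KY}.

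The profile $\btheta$ is drawn from a prior that may be correlated. Let $w(\btheta)=\max_\alpha\sum_i\theta_i[\alpha]$ and $\OPT=\E[w(\btheta)]$, which we assume is finite. The side information about agent $i$ is the \emph{conditional law} of $\theta_i$ given $\btheta_{-i}$.

A mechanism $\cM$ gives agent $i$ a vector $x_i(\btheta)\in\R_{\ge0}^\Gamma$ of allocation probabilities, with sum at most one, and charges her $p_i(\btheta)\ge0$. Her value is $V_i=\theta_i\cdot x_i$ and her utility is $u_i=V_i-p_i$. The mechanism is \emph{incentive compatible} (IC) if truthful reporting is optimal for every $\btheta_{-i}$, and \emph{individually rational} (IR) if $u_i\ge0$ always. Its expected welfare and revenue are $\Wel(\cM)$ and $\Rev(\cM)$. VCG chooses an efficient allocation and has $u_i=w(\btheta)-w(0,\btheta_{-i})$.

Most of our arguments fix $i$ and $\btheta_{-i}$. We then drop the index $i$, write $\mu$ for the conditional law, and call $(x,p)$ the agent's \emph{menu}. IC says that $u(\theta')\ge\theta'\cdot x(\theta)-p(\theta)$. So $u$ is continuous and coordinatewise nondecreasing, and
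\begin{equation}\label{eq:ic}
u(\theta/t)\ \ge\ V(\theta)/t-p(\theta)\qquad(t\ge1).
\end{equation}
If a mechanism is defined on a smaller type domain, we extend its utility by $u(\theta')=\sup_\theta(\theta'\cdot x(\theta)-p(\theta))^+$, and our proofs are unchanged.

\subsection{Example applications}\label{sec:examples}

A \emph{valuation map} is a continuous, coordinatewise nondecreasing map $g$ between nonnegative orthants with $g(tz)\le tg(z)$ for $t\ge1$. Nonnegative affine functions, maxima, minima, nonnegative continuous concave functions, and their compositions are valuation maps. Our results cover the following priors.

\begin{itemize}
\item \emph{Log-concave priors.} The profile $\btheta$ has a log-concave density on an affine subspace. Examples are the uniform law on a bounded convex joint type space and a Gaussian conditioned to be nonnegative. The conditional laws are again log-concave.
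\item \emph{Independent parameters.} Agents are independent and $\theta_i=g_i(z_i)$, where $g_i$ is a valuation map and $z_i$ has independent MHR coordinates. This includes XOS, budget-additive, and Leontief valuations, and positive hypergraph valuations of any rank.
\item \emph{Noisy predictions.} A law is \emph{$\sigma$-accurate} if it is the law of $(\hat\theta[\alpha]e^{h_\alpha(\xi)})_{\alpha\in\Gamma}$, where $\hat\theta\ge0$ is a point prediction, $\xi$ is a standard Gaussian vector, and each $h_\alpha$ is $\sigma$-Lipschitz. A prior is $\sigma$-accurate if almost all its conditional laws are. Linear $h_\alpha$ give Gaussian errors in log-values with arbitrary correlations and standard deviation at most $\sigma$ \emph{per coordinate}. The largest error can be of order $\sigma\sqrt{\ln|\Gamma|}$.
\end{itemize}

\subsection{Entry fees}

Let $\cM$ be IC and IR. To add \emph{entry fees} $f_i(\btheta_{-i})\ge0$, run $\cM$ on all reports. If $u_i(\btheta)\ge f_i$, agent $i$ keeps her allocation and pays $p_i+f_i$. Otherwise she is excluded and pays nothing. Truthful reporting gives her $(u_i-f_i)^+$, and any other report gives her either zero or at most $u_i-f_i$. So the new mechanism is IC and IR.

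VCG with entry fees is the Groves mechanism with exclusion whose pivot term is $w(0,\btheta_{-i})+f_i$. We use ``Groves mechanism'' in this sense, as in~\cite{BPS}. A weakest type $\tilde\theta_i$ corresponds to the fee $u_i(\tilde\theta_i,\btheta_{-i})$.

\section{Measuring prior quality via the elasticity of demand}\label{sec:quality}

An \emph{upper set} is a relatively open set $A\subseteq\R^d_{\ge0}$ that is closed under increasing coordinates. The types that strictly prefer some offer on a price list to buying nothing form an upper set. Multiplying all prices by $t\ge1$ shrinks this set to $tA\subseteq A$.

\begin{definition}\label{def:elastic}
A \emph{profile} is a continuous, strictly decreasing function $\eps:(0,1]\to[0,\infty)$ with $\eps(1)=0$. Put $I(q)=q\eps(q)$ and $I(0)=0$. A law $\mu$ on $\R^d_{\ge0}$ is \emph{$\eps$-elastic} if every upper set $A$ satisfies
\[
\liminf_{t\downarrow1}\frac{\mu(A)-\mu(tA)}{t-1}\ \ge\ I(\mu(A)).
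\]
A prior is $\eps$-elastic if almost all its conditional laws are.
\end{definition}

In words, when demand is $q$, its price elasticity is at least $\eps(q)$. Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. We use the profiles
\[
\eps_0(q)=\ln\frac1q,\qquad \eps_\lambda(q)=\frac{1-q^\lambda}{\lambda}\quad(0<\lambda<1),\qquad \eps^{\mathsf G}_\sigma(q)=\frac{\varphi(\Phi^{-1}(q))}{\sigma q}.
\]
They are the elasticities of exponential, generalized Pareto, and lognormal demand.

\subsection{Properties of elastic laws}

\begin{lemma}\label{lem:int}
If $\mu$ is $\eps$-elastic, $A$ is an upper set, $t\ge1$, and $0<\mu(tA)\le\mu(A)<1$, then $\int_{\mu(tA)}^{\mu(A)}dr/I(r)\ge\ln t$.
\end{lemma}
\begin{proof}
The function $s\mapsto\int_{\mu(sA)}^{\mu(A)}dr/I(r)$ is nondecreasing on $[1,t]$. By Definition~\ref{def:elastic} applied to $sA$, its derivative is at least $1/s$ almost everywhere. A nondecreasing function grows by at least the integral of its derivative.
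\end{proof}

Evaluating the integral shows that an $\eps_\lambda$-elastic law satisfies, for all upper sets $A$ and $t\ge1$,
\begin{equation}\label{eq:psi}
\mu(tA)\le\psi_t(\mu(A)),\qquad\text{where }\psi_t(q)=\begin{cases}q^t&\lambda=0,\\ \big(1+t(q^{-\lambda}-1)\big)^{-1/\lambda}&\lambda>0.\end{cases}
\end{equation}
Since $q-\psi_t(q)=\int_1^tI(\psi_s(q))\,ds/s$ and $I$ is continuous on $[0,1]$, the ratio $(q-\psi_t(q))/(t-1)$ tends to $I(q)$ uniformly as $t\downarrow1$. So~\eqref{eq:psi} is equivalent to $\eps_\lambda$-elasticity.

A law is \emph{$(-\lambda)$-concave} if $\mu(sB+(1-s)C)^{-\lambda}\le s\mu(B)^{-\lambda}+(1-s)\mu(C)^{-\lambda}$ for Borel sets $B,C$ and $0<s<1$. For $\lambda=0$ this means $\mu(sB+(1-s)C)\ge\mu(B)^s\mu(C)^{1-s}$, which holds for all log-concave laws~\cite{Borell}. A variable $X\ge0$ is \emph{$\lambda$-regular} if $\Pr(X\ge s)^{-\lambda}$ is convex in $s\ge0$. For $\lambda=0$ this means that $-\ln\Pr(X\ge s)$ is convex, which is MHR.

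\begin{proposition}\label{prop:examples} Let $0\le\lambda<1$.
\begin{enumerate}
\item[(a)] For any profile $\eps$, the image of an $\eps$-elastic law under a valuation map is $\eps$-elastic.
\item[(b)] All $(-\lambda)$-concave laws on $\R^d_{\ge0}$ and all $\lambda$-regular laws are $\eps_\lambda$-elastic.
\item[(c)] A product of $\eps_\lambda$-elastic laws is $\eps_\lambda$-elastic.
\item[(d)] A $\sigma$-accurate law is $\eps^{\mathsf G}_\sigma$-elastic. Indeed, for upper sets $A$ and $t\ge1$,
\begin{equation}\label{eq:shift}
\mu(A)\ge\Phi\big(\Phi^{-1}(\mu(tA))+\sigma^{-1}\ln t\big).
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
(a) The set $B=g^{-1}(A)$ is an upper set. If $g(z)\in tA$, then $g(z/t)\ge g(z)/t\in A$. So $g^{-1}(tA)\subseteq tB$, and the inequality for $B$ implies the one for $A$.

(b) Take $B=tA$, $C=\R^d_{\ge0}$, and $s=1/t$. Then $sB+(1-s)C=A$ and $\mu(C)=1$, which gives~\eqref{eq:psi}. When $d=1$ these sets are rays, and $\lambda$-regularity gives the same inequality.

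(c) Let $X\sim\mu$ and $Y\sim\nu$ be independent, and let $A_y$ and $A^x$ be the sections of an upper set $A$. Dividing first $X$ and then $Y$ by $t$ gives
\[
(\mu\times\nu)(A\setminus tA)=\E\big[\mu(A_Y)-\mu(tA_Y)\big]+\E\big[\nu(A^{X/t})-\nu(tA^{X/t})\big].
\]
Since $A$ is open, $\nu(A^{X/t})\to\nu(A^X)$ as $t\downarrow1$. Divide by $t-1$, and apply~\eqref{eq:psi} and the uniform convergence noted after it. The lower limit is at least $\E I(\mu(A_Y))+\E I(\nu(A^X))$.

Now let $F(z)=z\ln z$ if $\lambda=0$ and $F(z)=z^{1+\lambda}/\lambda$ otherwise. For a bounded function $Z\ge0$ of $(X,Y)$, the entropy $\E F(Z)-F(\E Z)$ is at most the sum of its expected conditional entropies given $X$ and given $Y$ (\cite{LO}; see~\cite[Chapter~14]{BLM}). An indicator with mean $q$ has entropy $I(q)$. So the lower limit is at least $I((\mu\times\nu)(A))$.

(d) If $\xi$ produces a type in $tA$, then every point within distance $r=\sigma^{-1}\ln t$ of $\xi$ produces a type in $A$. By Gaussian isoperimetry~\cite{BorellG}, the $r$-neighborhood of a set of Gaussian measure $q$ has measure at least $\Phi(\Phi^{-1}(q)+r)$. This proves~\eqref{eq:shift}, and letting $t\downarrow1$ gives the elasticity.
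\end{proof}

Thus the first two classes of priors in Section~\ref{sec:examples} are $\eps_0$-elastic.

\subsection{From elasticity to value}

The next lemma shows that elastic demand forces the types in each band of utility to carry a certain amount of value, whatever the menu.

\begin{lemma}\label{lem:coarea}
Fix a menu and an $\eps$-elastic law $\mu$ with $\E V<\infty$. Let $q(s)=\Pr(u>s)$. For $0\le a<b\le\infty$,
\[
\E\big[V\,\one[a<u\le b]\big]\ \ge\ \int_a^bI(q(s))\,ds.
\]
\end{lemma}
\begin{proof}
The set $A_s=\{u>s\}$ is an upper set. By~\eqref{eq:ic}, every $\theta\in A_s\setminus tA_s$ satisfies
\[
u(\theta)-(1-1/t)V(\theta)\le u(\theta/t)\le s<u(\theta).
\]
Writing $|\cdot|$ for length, Fubini's theorem gives
\[
\int_a^b\frac{\mu(A_s)-\mu(tA_s)}{t-1}\,ds\ \le\ \E\,\frac{\big|[u-(1-1/t)V,\,u)\cap(a,b)\big|}{t-1}.
\]
The variable on the right is at most $V$ and tends to $V\one[a<u\le b]$ as $t\downarrow1$. Apply dominated convergence on the right and Fatou's lemma on the left.
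\end{proof}

\section{Main mechanism and its welfare--revenue frontier}\label{sec:main}

Our mechanism has one parameter $\beta\in(0,1]$, the weight placed on revenue.

\begin{tcolorbox}[colback=white]
\underline{Mechanism $\cM_\beta$}\\
Input: an IC and IR mechanism $\cM$ and the prior.
\begin{itemize}
\item Collect the reports $\btheta$.
\item For each agent $i$, let $f_i$ be the smallest maximizer over $f\ge0$ of
\[
J_i(f)=\E\Big[\big((1-\beta)V_i+\beta(p_i+f)\big)\one[u_i\ge f]\ \Big|\ \btheta_{-i}\Big].
\]
\item Run $\cM$ with entry fees $f_1,\dots,f_n$.
\end{itemize}
\end{tcolorbox}

The maximizer exists because $J_i$ is nonnegative, upper semicontinuous, and vanishes at infinity. If $\cM$ is deterministic, so is $\cM_\beta$. For VCG and $\beta=1$ this is the revenue-optimal Groves mechanism of~\cite{BPS}.

Our guarantee is stated in terms of a one-item instance. Given a profile $\eps$, define
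\[
\eta(r)=\max\{\beta,\eps(r)\},\qquad v_\beta(q)=\exp\left(\int_q^1\frac{dr}{r\,\eta(r)}\right),\qquad m_\beta=\int_0^1v_\beta(q)\,dq.
\]
Let $X_\beta=v_\beta(Q)$, with $Q$ uniform on $(0,1)$. A buyer with value $X_\beta$ has elasticity $\eta\ge\eps$, so $X_\beta$ is $\eps$-elastic.

If $\eps(0+)\le1$, then $v_1(q)=1/q$. The $\eps$-elastic value $\min\{X_1,H\}$ then has mean $1+\ln H$ and optimal revenue $1$, so no fraction of the surplus can be guaranteed. \emph{From now on we assume $\eps(0+)>1$}, which makes $m_\beta$ finite. Let $q_\beta$ solve $\eps(q_\beta)=\beta$.

Posting the price $v_\beta(r)$ gives welfare $\bar W(r)=\int_0^rv_\beta$ and buyer utility $\bar U(r)=\bar W(r)-rv_\beta(r)>0$. Differentiating,
\begin{equation}\label{eq:ode}
\bar U'(r)=-rv_\beta'(r)>0,\qquad \bar W'(r)=\eta(r)\bar U'(r).
\end{equation}
So $\bar W-\beta\bar U$ is nondecreasing and is constant on $[q_\beta,1]$. Its value there is
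\[
K_\beta=(1-\beta)m_\beta+\beta.
\]

\subsection{Guarantees}

\begin{theorem}[Bicriteria guarantee]\label{thm:main}
For every environment, every $\eps$-elastic prior, every IC and IR mechanism $\cM$, and every $\beta\in(0,1]$,
\[
(1-\beta)\Wel(\cM_\beta)+\beta\,\Rev(\cM_\beta)\ \ge\ \rho(\beta)\,\Wel(\cM),\qquad\text{where }\rho(\beta)=\frac{K_\beta}{K_\beta+\beta m_\beta}.
\]
In particular, $\Rev(\cM_1)\ge\Wel(\cM)/(m_1+1)$.
\end{theorem}

The main step is to show that, relative to what the best fee achieves, no menu leaves more information rent than the one-item instance does.

\begin{lemma}[Rent comparison]\label{lem:rent}
Fix $i$ and $\btheta_{-i}$ with an $\eps$-elastic conditional law, and let $J^*=\max_fJ(f)$. Then $\E u\le(m_\beta/K_\beta)J^*$.
\end{lemma}
\begin{proof}
Scaling all values and prices preserves elasticity. So it suffices to show that $\Delta:=K_\beta-J^*>0$ implies $\E u\le m_\beta$. For $s\ge0$ let
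\[
q(s)=\Pr(u>s),\qquad U(s)=\int_s^\infty q,\qquad W(s)=\E\big[V\one[u>s]\big].
\]
We have $J(f)=\E[V\one[u\ge f]]-\beta U(f)$. Letting $f\downarrow s$ gives the first inequality below, and $V\ge u$ gives the second:
\begin{align}
W(s)&\le J^*+\beta U(s),\label{eq:a}\\
s\,q(s)&\le W(s)-U(s).\label{eq:b}
\end{align}

Suppose $U(0)=\E u>m_\beta$. Then $U(1)>m_\beta-1=\bar U(1)$. We compare the two instances at equal rents. For $r\in(0,1]$ let $s(r)$ be the unique solution of $U(s(r))=\bar U(r)$. Then $s(1)>1=v_\beta(1)$ and $q(s(r))>0$. The function $s(\cdot)$ is decreasing and locally Lipschitz, with
\begin{equation}\label{eq:c}
-s'(r)\,q(s(r))=\bar U'(r)\quad\text{almost everywhere.}
\end{equation}
Define
\[
r_0=\inf\big\{r\in(0,1]:\ q(s(r'))\le r'\text{ for all }r'\in(r,1]\big\}.
\]
We claim that every positive $r\in[r_0,1]$ satisfies
\begin{equation}\label{eq:d}
s(r)>v_\beta(r)\qquad\text{and}\qquad W(s(r))\le\bar W(r)-\Delta.
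\end{equation}
By~\eqref{eq:ode} and~\eqref{eq:c}, we have $-s'\ge-v_\beta'$ almost everywhere on $(r_0,1)$, which gives the first part. For $r\ge q_\beta$ the second part follows from~\eqref{eq:a}, because $\bar W(r)=K_\beta+\beta\bar U(r)$. For $r<q_\beta$, Lemma~\ref{lem:coarea}, equation~\eqref{eq:c}, and the monotonicity of $\eps$ give
\begin{align*}
W(s(q_\beta))-W(s(r))&\ge\int_r^{q_\beta}\eps\big(q(s(r'))\big)\,\bar U'(r')\,dr'\\
&\ge\int_r^{q_\beta}\eps(r')\,\bar U'(r')\,dr'=\bar W(q_\beta)-\bar W(r).
\end{align*}
Together with the bound at $q_\beta$, this proves~\eqref{eq:d}.

Suppose $r_0>0$. By~\eqref{eq:d} at $r_0$ and the continuity of $s$, $v_\beta$, and $\bar W$, there is $r_1\in(0,r_0)$ such that every $r\in(r_1,r_0]$ satisfies $s(r)>v_\beta(r)$ and
\[
W(s(r))\le W(s(r_0))\le\bar W(r_0)-\Delta<\bar W(r).
\]
For these $r$, inequality~\eqref{eq:b} gives $s(r)q(s(r))<\bar W(r)-\bar U(r)=rv_\beta(r)$, so $q(s(r))<r$. This contradicts the definition of $r_0$.

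Hence $r_0=0$. But $\bar W(r)\to0$ as $r\to0$, so~\eqref{eq:d} makes $W(s(r))$ negative for small $r$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $i$ and $\btheta_{-i}$. The zero fee gives $J^*\ge\E V-\beta\,\E u$. By Lemma~\ref{lem:rent}, $\E V\le(1+\beta m_\beta/K_\beta)J^*$. Average over $\btheta_{-i}$ and sum over $i$.
\end{proof}

\begin{corollary}[Revenue guarantee]\label{cor:quarter}
In every environment with an $\eps_0$-elastic prior, and in particular with a log-concave prior, VCG with deterministic entry fees earns at least $\OPT/4$. For $\eps_\lambda$-elastic priors it earns at least $\OPT/\big(2+\frac1{1-\lambda}+\frac1\lambda\ln\frac1{1-\lambda}\big)$.
\end{corollary}
\begin{proof}
Since $v_1(q)=1/q$ on $[q_1,1]$,
\begin{equation}\label{eq:m1}
m_1=\ln(1/q_1)+\E\big[v_1(Q)/v_1(q_1)\ \big|\ Q<q_1\big].
\end{equation}
For $\eps_0$ we have $q_1=1/e$, and $v_1$ is proportional to $\ln(1/q)$ below $q_1$. So $m_1=1+2=3$. For $\eps_\lambda$ we have $q_1^\lambda=1-\lambda$, and $v_1$ is proportional to $q^{-\lambda}-1$ below $q_1$. The second term of~\eqref{eq:m1} is then $1+1/(1-\lambda)$.
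\end{proof}

\subsection{Impossibility results and the exact frontier}

\begin{proposition}[All mechanisms]\label{prop:oneitem}
For one item and one buyer with value $X_\beta$, every IC and IR mechanism has $(1-\beta)\Wel+\beta\Rev\le(K_\beta/m_\beta)\OPT$. In particular, no mechanism guarantees revenue above $\OPT/m_1$ for all $\eps$-elastic priors.
\end{proposition}
\begin{proof}
Every such mechanism is a mixture of posted prices~\cite{Myerson}. The price $v_\beta(r)$ achieves $\bar W(r)-\beta\bar U(r)\le K_\beta$, and prices outside the range of $v_\beta$ do no better. Finally, $\OPT=m_\beta$.
\end{proof}

Lemma~\ref{lem:rent} with $p=0$ shows that $1/m_1$ is exactly the one-item revenue guarantee. The additional loss in Theorem~\ref{thm:main} is real for Groves mechanisms. It arises when the agents who pay the most have almost no utility, so that any appreciable fee excludes them.

\begin{lemma}[Groves mechanisms]\label{lem:groves}
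Let $Y\ge0$ have a continuous distribution function $F$, finite mean $y$, and $0$ in its support. Let $K\ge\sup_{f\ge0}\E[((1-\beta)Y+\beta f)\one[Y\ge f]]$. There is a sequence of unit-demand auctions with independent bidders, in which each bidder has one value distributed as $Y$ and known values otherwise, such that VCG with any entry fees, even random ones, has
\[
(1-\beta)\Wel+\beta\Rev\le\left(\frac K{K+\beta y}+o(1)\right)\OPT.
\]
\end{lemma}
\begin{proof}
Let $P=K-(1-\beta)y\ge0$ and $n=k^2$, with $k\to\infty$. Bidder $i$ values her own private item at $Y_i$ and the other private items at zero. There are also $k$ common items, each worth $L=Pk$ to everyone. Giving the common items to $k$ fixed bidders shows that
\[
\OPT\ge(n-k)y+Pn=n(K+\beta y-o(1)).
\]

Let $Z_i$ be the $k$th smallest of the $Y_j$ with $j\ne i$, and let $z_i=\min\{Z_i,L\}$. The efficient welfare is $\sum_jY_j$ plus the $k$ largest of the gains $(L-Y_j)^+$. So bidder $i$ has VCG utility $u_i=\max\{Y_i,z_i\}$. Almost surely, she gets a common item if $Y_i<z_i$ and her private item otherwise.

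Fix $\btheta_{-i}$. A fee $f>z_i$ admits her only when $Y_i\ge f$, and then $V_i=u_i=Y_i$. So $J_i(f)\le K$. A fee $f\le z_i$ always admits her. Since $V_i\le Y_i+L\one[Y_i\le Z_i]$ and $u_i\ge Y_i$,
\[
J_i(f)=\E[V_i-\beta u_i\mid\btheta_{-i}]+\beta f\le K+P\big(kF(Z_i)-1\big)+\beta Z_i.
\]
The variable $F(Z_i)$ has the $\mathrm{Beta}(k,n-k)$ law, with mean $1/k$ and variance at most $k^{-3}$. Hence $\E|kF(Z_i)-1|\le k^{-1/2}$. Also $Z_i\to0$ in probability, and the bound $Z_i\le\sum_{j\ne i}Y_j/(n-k)$ gives uniform integrability, so $\E Z_i\to0$. Therefore $\E\max_fJ_i(f)\le K+o(1)$. Sum over the $n$ bidders.
\end{proof}

Say that Groves mechanisms \emph{guarantee} $(a,b)$ if, for every environment, every $\eps$-elastic prior, and every $\delta>0$, VCG with suitable random entry fees has $\Wel\ge(a-\delta)\OPT$ and $\Rev\ge(b-\delta)\OPT$. Set $\rho(0)=1$.

\begin{corollary}[Exact frontier]\label{cor:frontier}
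Suppose $\int_{1/2}^1dr/\eps(r)=\infty$, as is true for $\eps_0$, $\eps_\lambda$, and $\eps_\sigma^{\mathsf G}$. Then Groves mechanisms guarantee $(a,b)$ if and only if $(1-\beta)a+\beta b\le\rho(\beta)$ for all $\beta\in[0,1]$.
\end{corollary}
\begin{proof}
Fix an instance. The pairs dominated by some achievable $(\Wel,\Rev)/\OPT$ form a convex set. If $(a,b)$ is outside its closure, a linear functional with coefficients $(1-\beta,\beta)$ strictly separates them, for some $\beta\in[0,1]$. Then $(1-\beta)a+\beta b>\rho(\beta)$, by Theorem~\ref{thm:main} if $\beta>0$ and by the efficiency of VCG if $\beta=0$.

For the converse, the case $\beta=0$ is clear, so fix $\beta>0$ and $\hat q\in(q_\beta,1)$. For $q>\hat q$, replace $v_\beta(q)$ by the smaller value $v_\beta(\hat q)\exp(-\int_{\hat q}^qdr/I(r))$, which tends to zero as $q\to1$. This defines an atomless $\eps$-elastic variable $Y\le X_\beta$ with $0$ in its support. Since $Y\le X_\beta$, Lemma~\ref{lem:groves} applies with $K=K_\beta$. Its priors are $\eps$-elastic by Proposition~\ref{prop:examples}(a). As $\hat q\to1$ we have $y\to m_\beta$, and the bound tends to $\rho(\beta)$.
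\end{proof}

For $\eps_0$ we have $v_\beta(q)=q^{-1/\beta}$ above $e^{-\beta}$ and $v_\beta(q)=(e/\beta)\ln(1/q)$ below it. Integrating gives $K_\beta=e^{1-\beta}/\beta$ and
\[
\frac1{\rho(\beta)}=1+\beta+\beta^2+\beta^3\,\frac{1-e^{\beta-1}}{1-\beta}\ \le\ 1+\beta+\beta^2+\beta^3\ \le\ \frac8{5-3\beta},
\]
where $(1-e^{\beta-1})/(1-\beta)$ is read as $1$ at $\beta=1$. So Groves mechanisms guarantee $(5/8,1/4)$: the revenue of Corollary~\ref{cor:quarter} is compatible with five eighths of the efficient welfare. For log-concave priors specifically, taking $Y$ exponential in Lemma~\ref{lem:groves} shows that the Groves constant $1/4$ cannot be raised above $1/(e+1)\approx0.269$.

\section{Weaker forms of side information}\label{sec:other}

\subsection{One sample from an inaccurate prior}

Suppose the designer can only draw one sample from a model $\hat\mu_i(\btheta_{-i})$ of each conditional law. We use the sample as a weakest type, as suggested in~\cite[Section~5.1]{BPS}.

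\begin{tcolorbox}[colback=white]
\underline{Mechanism $\cM_{\mathrm{sample}}$}\\
Input: an IC and IR mechanism $\cM$ and a sampler for each $\hat\mu_i$.
\begin{itemize}
\item Collect the reports $\btheta$ and draw $\tilde\theta_i\sim\hat\mu_i(\btheta_{-i})$ for each $i$.
\item With probability $1/3$, run $\cM$. Otherwise run $\cM$ with entry fees $u_i(\tilde\theta_i,\btheta_{-i})$.
\end{itemize}
\end{tcolorbox}

Whatever the model, this keeps a third of the welfare and a third of the revenue of $\cM$.

\begin{theorem}\label{thm:sample}
Suppose each $\hat\mu_i(\btheta_{-i})$ is $\eps_0$-elastic, and a draw $Y$ from it can be coupled with a draw $\theta_i$ from the true conditional law so that $Y\le\theta_i\le\Lambda Y$ coordinatewise. Then $\Rev(\cM_{\mathrm{sample}})\ge\Wel(\cM)/(6\Lambda)$.
\end{theorem}
\begin{proof}
Fix $i$ and $\btheta_{-i}$. The sample $\tilde\theta$ is an independent copy of $Y$, and $u(\theta)\ge u(Y)$. When fees are used, the expected fee collected is at least
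\begin{align*}
\E\big[u(\tilde\theta)\one[u(Y)\ge u(\tilde\theta)]\big]&\ge\frac12\int_0^\infty\Pr(u(Y)>s)^2\,ds\\
&\ge\frac12\E\,u(Y/2)\ \ge\ \frac12\E\,u\Big(\frac\theta{2\Lambda}\Big)\ \ge\ \frac{\E V}{4\Lambda}-\frac{\E p}2.
\end{align*}
The four steps use symmetry, inequality~\eqref{eq:psi} with $t=2$, monotonicity, and~\eqref{eq:ic}. So the expected payment is at least $\frac13\E p+\frac23\big(\frac{\E V}{4\Lambda}-\frac{\E p}2\big)=\frac{\E V}{6\Lambda}$.
\end{proof}

The true prior need not be elastic here; it may be discrete. If $\cM$ is deterministic, or a distribution over deterministic IC and IR mechanisms whose coins we fix first, then $\cM_{\mathrm{sample}}$ needs only $n+1$ runs of $\cM$. So any such polynomial-time $c$-approximation for welfare gives a polynomial-time $6\Lambda c$-approximation for revenue.

\subsection{Arbitrary families of priors}

We now ask which families of priors allow constant-factor extraction at all. Call a family $\cF$ of laws with finite means on nonnegative orthants \emph{closed} if it is closed under products and under images by valuation maps. The $\eps_\lambda$-elastic laws form such a family. For a scalar $X\ge0$, let $R(X)=\sup_ss\Pr(X\ge s)$ be its optimal revenue.

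\begin{theorem}[Characterization]\label{thm:char}
For a closed family $\cF$, the following are equivalent.
\begin{enumerate}
\item[(a)] There is $c<\infty$ such that $\E X\le cR(X)$ for every scalar $X$ with law in $\cF$.
\item[(b)] There is $T>1$ such that $\mu(TA)\le\mu(A)/(2T)$ for every $\mu\in\cF$ and every upper set $A$ with $\mu(A)\le1/2$.
\item[(c)] There is $C<\infty$ such that VCG with entry fees earns at least $\OPT/C$ in every environment whose conditional laws lie in $\cF$.
\end{enumerate}
\end{theorem}
\begin{proof}
(c)$\Rightarrow$(a). With one agent and one allocation, an entry fee is a posted price.

(b)$\Rightarrow$(c). Fix $i$ and $\btheta_{-i}$, and let $J^*$ be the revenue of the best fee. Let $A_s=\{u>s\}$ and $s_0=\inf\{s\ge0:\mu(A_s)\le1/2\}$. The fees $0$ and $s_0$ show that $\E p\le J^*$ and $s_0\le2J^*$. By~\eqref{eq:ic},
\[
\E V\le T\,\E p+T\int_0^\infty\mu(TA_s)\,ds\le T\,\E p+Ts_0+\tfrac12\E u.
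\]
Since $u\le V$, we get $\E V\le6TJ^*$.

(a)$\Rightarrow$(b). All scalars below have laws in $\cF$. Let $c$ be the supremum of $\E X/R(X)$ over the nonzero ones.

\emph{Step 1: no sequence with $R(X_k)=1$ tends to zero in probability.} Suppose one does. By capping and scaling, choose $Z$ bounded by some $H$, with $R(Z)=1$ and $\E Z>c-1/2$. Take $Z$ independent of $X_k$ and put $Z_k=\max\{Z,X_k\}$. Let $\delta_k=\E\min\{X_k,H\}$, which tends to zero. Prices above $H$ earn at most $1$ from $Z_k$, and other prices earn at most $1+\delta_k$. But $\E Z_k\ge\E Z+\E X_k-\delta_k>c+1/2-\delta_k$. For large $k$ this contradicts the definition of $c$.

\emph{Step 2: there is $B\ge1$ such that $\E X\le Bs$ whenever $s>0$ and $\Pr(X>s)\le1/2$.} Otherwise, by (a) and scaling, there are $X_k$ and $s_k\to0$ with $R(X_k)=1$ and $\Pr(X_k>s_k)\le1/2$. By Step~1, along a subsequence $\Pr(X_k>\delta)\ge\delta$ for some fixed $\delta>0$. For each $j$, choose such a $k$ with $s_k\le\delta^{j+1}/j$, and let $Y_j$ be the minimum of $j$ independent copies of $X_k$. Then $R(Y_j)\ge\delta^{j+1}$, so $\Pr(Y_j/R(Y_j)>1/j)\le2^{-j}$. This contradicts Step~1.

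\emph{Step 3: tails of scalars.} Let $S(t)=\Pr(X>t)$ with $S(1)\le1/2$, and let $G(s)=\int_s^\infty S$. Take $s\ge1$ with $S(s)>0$, and put $k=\lfloor1/(2S(s))\rfloor\ge1/(4S(s))$. The maximum of $k$ independent copies of $X$ exceeds $s$ with probability at most $1/2$. It exceeds any $t\ge s$ with probability at least $kS(t)/2$. Step~2 gives $kG(s)/2\le Bs$, so
\[
G(s)\le8BsS(s).
\]
This also holds when $S(s)=0$. Since $G'=-S$ almost everywhere, $s^{1/(8B)}G(s)$ is nonincreasing on $[1,\infty)$. Therefore $tS(2t)\le G(t)\le8Bt^{-1/(8B)}S(1)$ for $t\ge1$. With $t=(32B)^{8B}$ and $T=2t$ we get $S(T)\le S(1)/(2T)$.

\emph{Step 4: upper sets.} Let $\mu(A)\le1/2$, so $0\notin A$. For each $z\in A$ there is $\kappa\in(0,1)$ with $\kappa z\in A$. The open set $\{z':z'_j>\kappa z_j\text{ whenever }z_j>0\}$ contains $z$ and lies in $A$, and countably many such sets cover $A$. A finite union of them has the form $\{N>1\}$, where $N$ is a maximum of minima of scaled coordinates. This $N$ is a valuation map, and $T\{N>1\}=\{N>T\}$. Apply Step~3 to $N$ and pass to the increasing limit.
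\end{proof}

Some closure assumption is needed. Kleinberg and Yuan~\cite{KY} give a regular law with finite mean for which the optimal revenue from $n$ independent bidders is $o(\OPT)$.

\section{Beyond VCG: near-full extraction by affine maximizers}\label{sec:am}

Apply Lemma~\ref{lem:groves} with $\beta=1$, $Y=e^{\sigma\xi}$ for a standard normal $\xi$, and $K=R(Y)\le y$. It shows that, for every $\sigma>0$, Groves mechanisms cannot guarantee more than $\OPT/2$ under $\sigma$-accurate priors. The obstacle is an agent with a large payment and a tiny utility. A small random change in her weight moves her utility in proportion to her payment, so it makes this event unlikely.

\begin{tcolorbox}[colback=white]
\underline{Mechanism $\cA_{\gamma,a}$}\\
Input: the prior and parameters $\gamma,a>0$. Let $T=\gamma+a$.
\begin{itemize}
\item Draw $\tau_1,\dots,\tau_n$ independently and uniformly from $[0,\gamma]$, and set $\omega_i=e^{-\tau_i}$.
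\item Collect the reports and choose $\alpha_\omega$ to maximize $\sum_i\omega_i\theta_i[\alpha]$.
\item For each $i$, define
\[
\pi_i(\alpha)=\max_{\alpha'}\sum_{j\ne i}\omega_j\theta_j[\alpha']-\sum_{j\ne i}\omega_j\theta_j[\alpha],\qquad u_{i,\tau}(\theta)=\max_\alpha\big(\theta[\alpha]-e^\tau\pi_i(\alpha)\big).
\]
Let $M_i$ be the smallest median of $u_{i,T}(\theta)$, for $\theta$ drawn from $i$'s conditional law. Set $f_i=e^{-a}M_i$.
\item If $u_{i,\tau_i}(\theta_i)\ge f_i$, agent $i$ receives $\alpha_\omega$ and pays $e^{\tau_i}\pi_i(\alpha_\omega)+f_i$. Otherwise she is excluded.
\end{itemize}
\end{tcolorbox}

The allocation $\alpha_\omega$ maximizes $\theta_i[\alpha]-e^{\tau_i}\pi_i(\alpha)$, and neither $\pi_i$ nor $f_i$ depends on $i$'s report. So for every draw of the weights, this is a deterministic IC and IR affine maximizer with entry fees.

\begin{theorem}\label{thm:am}
The following hold in every environment, with absolute constants in $O(\cdot)$.
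\begin{enumerate}
\item[(a)] Let the prior be $\eps$-elastic with $\delta=m_1-1\le1/4$. For $\gamma=\sqrt\delta$ and $a=2\delta$,
\[
\Rev(\cA_{\gamma,a})\ge\big(1-4\sqrt\delta-O(\delta)\big)\OPT.
\]
\item[(b)] Let the prior be $\sigma$-accurate with $\sigma<1$. For $\gamma=\sigma$ and $a=\sigma\sqrt{2\ln(1/\sigma)}$,
\[
\Rev(\cA_{\gamma,a})\ge\big(1-\sigma\sqrt{2\ln(1/\sigma)}-O(\sigma)\big)\OPT.
\]
\end{enumerate}
\end{theorem}

Fix $i$, $\btheta_{-i}$, and the other agents' weights, and drop the index $i$. Let $V_\tau$ and $p_\tau$ be the value and price of the agent's choice from the menu with prices $e^\tau\pi$. Then $u_\tau=V_\tau-p_\tau$ is nonnegative and nonincreasing in $\tau$. Let $\bar V=\E V_\tau$, where the expectation is over her type and a uniform $\tau\in[0,\gamma]$.

\begin{lemma}\label{lem:am}
We have $\E V_T\le\bar V$ and $f\le2\bar V$. The agent's expected payment is at least $(2-e^T)\bar V-D$, where
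\[
D=\E(u_T-M)^++\gamma^{-1}\E(f-u_\gamma)^++f\Pr(u_\gamma<f).
\]
\end{lemma}
\begin{proof}
Let $\alpha$ and $\alpha'$ be her choices at $\tau\le\gamma$ and at $T$. Adding the two optimality inequalities gives $\pi(\alpha)\ge\pi(\alpha')$, and optimality at $\tau$ then gives $V_\tau\ge V_T$. Hence $f\le M\le2\E u_T\le2\E V_T\le2\bar V$.

The difference between $V_\tau$ and her payment is
\begin{equation}\label{eq:deficit}
(u_\tau-f)^++p_\tau\one[u_\tau<f]+u_\tau\one[u_\tau<f].
\end{equation}
Since she could still choose $\alpha$ at $T$, we have $u_\tau-u_T\le(e^T-1)p_\tau$. Also
\[
(\min\{u_T,M\}-f)^+\le(1-e^{-a})u_T\le(e^T-1)u_\tau.
\]
So the first term of~\eqref{eq:deficit} is at most $(e^T-1)V_\tau+(u_T-M)^+$.

For the second term, $u_\tau$ is a maximum of finitely many smooth functions of $\tau$, and $du_\tau/d\tau=-p_\tau$ almost everywhere. So for every type,
\[
\frac1\gamma\int_0^\gamma p_\tau\one[u_\tau<f]\,d\tau=\frac{(f-u_\gamma)^+-(f-u_0)^+}\gamma\le\frac{(f-u_\gamma)^+}\gamma.
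\]
The third term is at most $f\one[u_\gamma<f]$. Take expectations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:am}]
For $0\le s<f$, let $A_s=\{u_\gamma>s\}$. Since $u_\gamma(e^{-a}\theta)=e^{-a}u_T(\theta)$ and $e^as<M$,
\begin{equation}\label{eq:half}
e^aA_s=\{u_T>e^as\}\qquad\text{and}\qquad\mu(e^aA_s)\ge1/2.
\end{equation}

(a) With $\eta=\max\{1,\eps\}$ we have $\delta=\int_0^1(v_1-1)\ge\int_0^1\ln v_1=\int_0^1dr/\eta(r)$. It follows that
\[
1-q_1\le\delta,\qquad\eps(1/2)\ge\frac1{2\delta},\qquad\int_{1/2}^{q_1}\frac{dr}{I(r)}\le2\delta=a.
\]
By Lemma~\ref{lem:int} and~\eqref{eq:half}, $\mu(A_s)\ge q_1$ for all $s<f$. So $\Pr(u_\gamma<f)\le\delta$ and $\E(f-u_\gamma)^+\le\delta f$. Lemma~\ref{lem:coarea}, applied to the menu at $T$ on the band $(M,\infty)$, gives $\E V_T\ge\eps(1/2)\,\E(u_T-M)^+$. Altogether $D\le(2\sqrt\delta+4\delta)\bar V$.

(b) Let $z=a/\sigma$, so $e^{-z^2/2}=\sigma$. For $x\le0$ we have $\varphi(x-z)\le\sigma\varphi(x)$, and hence $\Phi(x-z)\le\sigma\Phi(x)$. By~\eqref{eq:shift} and~\eqref{eq:half},
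\[
\Pr(u_\gamma\le s)\le\sigma\Pr(u_T\le e^as)\le\sigma/2\qquad(0\le s<f).
\]
So $\Pr(u_\gamma<f)\le\sigma/2$, and integrating over $s$ gives $\E(f-u_\gamma)^+\le\sigma\,\E(M-u_T)^+$. Thus $D\le\E|u_T-M|+\sigma\bar V$. The function $\varphi\circ\Phi^{-1}$ is concave, so $\varphi(\Phi^{-1}(q))\ge\sqrt{2/\pi}\min\{q,1-q\}$. Lemma~\ref{lem:coarea} now gives
\[
\E|u_T-M|=\int_0^\infty\min\{\Pr(u_T>s),\Pr(u_T\le s)\}\,ds\le\sigma\sqrt{\pi/2}\;\E V_T.
\]
Therefore $D\le3\sigma\bar V$.

Finally, $\sum_i\theta_i[\alpha_\omega]\ge\sum_i\omega_i\theta_i[\alpha_\omega]\ge e^{-\gamma}w(\btheta)$. So the quantities $\bar V$ sum to at least $e^{-\gamma}\OPT$ in expectation. By Lemma~\ref{lem:am}, the revenue is at least $e^{-\gamma}(2-e^T-2\sqrt\delta-4\delta)\OPT$ in case (a), and at least $e^{-\gamma}(2-e^T-3\sigma)\OPT$ in case (b). (These bounds are trivial when negative.) Expand the exponentials, using $a^2=O(\sigma)$ in case (b).
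\end{proof}

We can now determine the value of a noisy prediction. Let $\rho^*(\sigma)$ be the infimum, over all environments and $\sigma$-accurate priors, of the optimal IC and IR revenue divided by $\OPT$.

\begin{theorem}\label{thm:gauss}
\[
\rho^*(\sigma)=1-(1+o(1))\,\sigma\sqrt{2\ln(1/\sigma)}\quad\text{as }\sigma\to0,\qquad\rho^*(\sigma)=\frac{2+o(1)}{\sigma^2}\quad\text{as }\sigma\to\infty.
\]
\end{theorem}
\begin{proof}
As $\sigma\to0$, the lower bound is Theorem~\ref{thm:am}(b). For the upper bound, sell one item to a buyer with value $e^{\sigma\xi}$, so that $\OPT\ge1$. The price $e^{-\sigma x}$ earns $e^{-\sigma x}\Phi(x)$. Let $z=\sqrt{2\ln(1/\sigma)}$ and fix $\kappa\in(0,1)$. The revenue is at most $e^{-\kappa\sigma z}$ if $x\ge\kappa z$, at most $\Phi(\kappa z)=1-\sigma^{\kappa^2+o(1)}$ if $0\le x<\kappa z$, and at most $\frac12e^{\sigma^2/2}$ if $x<0$. For small $\sigma$ the first bound is the largest. Let $\kappa\to1$.

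For large $\sigma$, use the profile $\eps^{\mathsf G}_\sigma$. The derivative of $\xi\mapsto\ln v_1(\Phi(-\xi))$ lies in $(0,\sigma]$, so $X_1$ is $\sigma$-accurate. Theorem~\ref{thm:main} and Proposition~\ref{prop:oneitem} give
\[
1/(m_1+1)\le\rho^*(\sigma)\le1/m_1.
\]
Write $q_1=\Phi(-\zeta)$, so that $\varphi(\zeta)/q_1=\sigma$. The derivative above equals $\sigma$ for $\xi>\zeta$. The Mills ratio bounds give $\zeta<\sigma<\zeta+1/\zeta$ for large $\sigma$. So the first term of~\eqref{eq:m1} is $\zeta^2/2+\ln(\sigma\sqrt{2\pi})=\sigma^2/2+O(\ln\sigma)$. The second term is
\[
\E\big[e^{\sigma(\xi-\zeta)}\mid\xi>\zeta\big]\le e^{\sigma^2/2-\sigma\zeta}/q_1=\sigma\sqrt{2\pi}\,e^{(\sigma-\zeta)^2/2}=O(\sigma).
\]
Hence $m_1=\sigma^2/2+O(\sigma)$.
\end{proof}

Both upper bounds use a single buyer, so they also apply to Bayesian incentive compatible mechanisms with interim individual rationality.

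\section{Conclusions and future research}

We showed that the share of the total surplus obtainable from a prior is controlled by the one-item problem, regardless of the number of agents, the allocation space, and complementarities. Entry fees obtain this share up to a factor of two for every elasticity profile. Random weights give near-full extraction whenever the one-item problem allows it.

\emph{The optimal mechanism:} For $\eps_0$-elastic priors, the best revenue guarantee among all mechanisms lies in $[1/4,1/3]$. Is the one-item bound $1/m_1$ always attainable? A related question is whether the $\sqrt\delta$ loss in Theorem~\ref{thm:am}(a) can be reduced to $O(\delta)$.

\emph{Costs and two-sided markets:} Our dilations are centered at the origin, and the proofs count every payment as revenue. With production costs, the benchmark becomes the gains from trade and the objective becomes profit. We do not know whether log-concavity gives a dimension-free guarantee there.

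\end{document}
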